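\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}

\title{A sharp lower bound on the minimum distance of Haah's cubic code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Haah's cubic code on the $L\times L\times L$ torus has
minimum distance at least a constant times $L^{\log_2 3}$ for every $L$.
This is the true order of the distance for several infinite families of
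sizes, among them the powers of two. In terms of the length $n$ the
distance is $\Omega(n^{0.528})$. The same method gives the optimal
exponent for the weight of an error which creates an isolated charge.
\end{abstract}

\section{Introduction}
This paper establishes a sharp lower bound on the minimum distance $d(L)$
of Haah's cubic code~\cite{H11}, a translation invariant quantum code of
length $n=2L^3$ without string-like logical operators. Bravyi and
Haah~\cite{BH} showed that $d(L)=\Omega(L^{1+\eta})$ for a small
unspecified $\eta>0$, and $d(L)=O(L^2)$ holds as for every local
stabiliser code in three dimensions~\cite{BT}. To our knowledge neither
exponent has been improved since, for any infinite family of sizes.
Breuckmann and Eberhardt~\cite{BE} state the asymptotic scaling of $d(L)$
as an open problem. We show that
$$d(L)=\Omega(L^{\gamma}),\qquad \gamma=\log_2 3=1.5849\ldots,$$
and we construct logical operators of weight $O(L^\gamma)$ for $L=2^p$,
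for $L=4^p-1$, and for $L=r2^p+2r'$ with $r$ and $r'$ fixed. This solves
the problem for these sizes, and it shows that $\gamma$ is the largest
exponent which is valid for all $L$. For general $L$ we prove only the
lower bound. As $\gamma/3>0.528$, the distance of the cubic code exceeds
$\sqrt n$ by a power of $n$. The first quantum LDPC codes proved to have
this property were those of Hastings, Haah and O'Donnell~\cite{HHO}, which
appeared nine years after the cubic code. Larger distances have since been
reached by other constructions~\cite{PK}, also by three-dimensional local
codes which are not translation invariant~\cite{WB}.

The number $\gamma$ is the dimension of the Sierpi\'nski triangle. For
classical fractal codes Yoshida~\cite{Y1} related the minimum distance to
such dimensions. In the quantum case there is the added difficulty that a
logical operator can be deformed by stabilisers. We handle it by passing to
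the eight cosets of $2\Z^3$ in $\Z^3$. A non-zero flow of charge stays
non-zero on at least seven of the cosets, and on six of those its support
shrinks on average by a factor of at least three.

Section~\ref{seccode} recalls the code and states the main theorem. The two
facts about cosets are proved in Section~\ref{secdec}, and in
Section~\ref{secflux} we iterate them to obtain a local inequality. From
this inequality we derive in Section~\ref{seclower} the lower bound on
$d(L)$. Section~\ref{secupper} contains the matching logical operators. In
Section~\ref{seciso} we treat errors which create an isolated charge, and
we finish in Section~\ref{secconc} with some open questions.

\section{The cubic code and its charges}\label{seccode}
We use the polynomial description of the code from~\cite{H13}. Let
$$R=\F_2[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}],\qquad
R_L=R/\langle 1+x_1^L,1+x_2^L,1+x_3^L\rangle,$$
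$$f=1+x_1+x_2+x_3,\qquad g=1+x_1x_2+x_1x_3+x_2x_3 .$$
For $m\in\Z^3$ we write $x^m=x_1^{m_1}x_2^{m_2}x_3^{m_3}$, and $P_m$ is the
coefficient of $x^m$ in $P$. The support $\Supp(P)$ is the set of $m$ with
$P_m\neq0$. The support of a pair is the union of the two supports. By
listing coefficients we identify $R_L^2$ with $\F_2^{2L^3}$. The Hamming
weight $w_H(a,b)$ is the total number of terms in $a$ and $b$.

\begin{definition}
For $L\geq2$ the cubic code is the CSS code of the nested pair
$C_L^0\subseteq C_L$, where
$$C_L=\{(a,b)\in R_L^2\mid af+bg=0\},\qquad
C_L^0=\{(hg,hf)\mid h\in R_L\}.$$
Its minimum distance $d(L)$ is the smallest weight of a word in
$C_L\setminus C_L^0$ or in $(C_L^0)^\perp\setminus C_L^\perp$.
\end{definition}

Inverting the variables and exchanging the two components is a permutation
of the coordinates which takes $(C_L^0)^\perp$ to $C_L$ and $C_L^\perp$ to
$C_L^0$. Hence it is enough to study $C_L\setminus C_L^0$. We call its
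elements logical operators. The following result is given in~\cite{BH},
after the proof of Theorem~3 of that paper.

\begin{theorem}\label{thmBH}
For a sufficiently large odd integer $w$ one has
$d(L)=\Omega(L^{\log(w+1)/\log w})$.
\end{theorem}

We shall not use Theorem~\ref{thmBH}. Our main result replaces its exponent
by the optimal one. Throughout, $\gamma=\log_23$.

\begin{theorem}\label{thmmain}
\begin{itemize}
\item[(a)] For every $L\geq2$ we have $d(L)\geq L^\gamma/20800$.
\item[(b)] We have $d(L)=\Theta(L^\gamma)$ as $p\to\infty$ along $L=2^p$,
along $L=4^p-1$, and along $L=r2^p+2r'$ for any fixed integers $r\geq1$ and
$r'$.
\end{itemize}
In particular $\liminf_{L\to\infty}\log d(L)/\log L=\log_23$.
\end{theorem}

As observed by Haah~\cite{H13,Hthesis}, the curve $f=g=0$ splits over
$\F_4$ into two lines. Write $\F_4=\{\alpha_0,\alpha_1,\alpha_2,\alpha_3\}$
with $\alpha_0=0$, $\alpha_1=1$, $\alpha_2=\omega$, $\alpha_3=\omega^2$. Let
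$R'=\F_4\otimes R$, and let a bar denote conjugation of the coefficients.
With $\ell=\alpha_1x_1+\alpha_2x_2+\alpha_3x_3$ we have
\begin{equation}\label{eqg}
g=f^2+\ell\bar\ell .
\end{equation}

\begin{definition}
The syndrome of $(a,b)\in R^2$ is $af+bg$. The charge of $s\in R'$ is
$\chi(s)$, where $\chi:R'\to\F_4(t)$ is the $\F_4$-algebra homomorphism
with $\chi(x_i)=1+\alpha_it$ for $i=1,2,3$.
\end{definition}

One checks that $\chi(f)=\chi(\ell)=0$ and $\chi(\bar\ell)=t$.
By~(\ref{eqg}) also $\chi(g)=0$. The next lemma is in essence
from~\cite{H13,Hthesis}.

\begin{lemma}\label{lemcharge}
\begin{itemize}
\item[(i)] An element $s\in R$ has $\chi(s)=0$ if and only if
$s\in\langle f,g\rangle$.
\item[(ii)] If $a,b\in R$ and $af+bg=0$, then $(a,b)=(hg,hf)$ for some
$h\in R$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $u_i=1+x_i$. Then $f=u_1+u_2+u_3$ and
$$g=u_1u_2+u_1u_3+u_2u_3\equiv u_1^2+u_1u_2+u_2^2 \pmod f .$$
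So the irreducible polynomial $f$ does not divide $g$, and (ii) follows by
unique factorisation. In (i) we may multiply $s$ by a monomial and assume
that it has no negative exponents. Modulo $\langle f,g\rangle$ it is then
an $\F_2$-linear combination of $1$ and the elements $u_1^j$,
$u_1^{j-1}u_2$ with $j\geq1$. Their charges $1$, $t^j$, $\omega t^j$ are
linearly independent over $\F_2$.
\end{proof}

The exponent $\gamma$ is already visible in a simple example.

\begin{example}\label{exsier}
Let $q=2^p$ with $p\geq1$. The polynomial
$\ell^{q-1}=\prod_{j<p}\ell^{2^j}$ has $3^p=q^\gamma$ terms, which form a
Sierpi\'nski triangle. Put $b=\ell^{q-1}+\bar\ell^{q-1}\in R$. The pair
$(fb,b)$ has weight at most $5q^\gamma$, and by~(\ref{eqg}) its syndrome is
$$\ell\bar\ell\, b=\bar\ell\ell^q+\ell\bar\ell^q
=\sum_{i=1}^3x_i^q(\alpha_i^q\bar\ell+\bar\alpha_i^q\ell).$$
The three summands lie in $R$, they have non-zero charges
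$\alpha_i^q\,t(1+\alpha_it)^q$, and their supports are at distance at least
$q-1$ from each other. Here and below, distances in $\RR^3$ are measured in
the maximum norm.
\end{example}

\section{Decimation of cycles}\label{secdec}
In this section and the next we work with the line $f=\ell=0$ and with the
infinite lattice. A \emph{series} is a formal sum $\sum_{m\in\Z^3}P_mx^m$
with $P_m\in\F_4$ and arbitrary support. The series form an $R'$-module.
Let $e_0=0$, let $e_1,e_2,e_3$ be the unit vectors, and put
$E=\{e_0,e_1,e_2,e_3\}$ and $\one=(1,1,1)$.

\begin{definition}
A chain is a pair $c=(A,B)$ of series. Its boundary is
$\partial c=Af+B\ell$, and $c$ is a cycle if $\partial c=0$.
\end{definition}

Note that $\chi(\partial c)=0$ for every chain $c$ of finite support. For
$\eps\in\Z^3$ let
$$\Lambda_\eps(P)=\sum_{k\in\Z^3}\sqrt{P_{2k+\eps}}\;x^k .$$
These are the Cartier operators familiar from the theory of automatic
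sequences~\cite{C}. They are additive, and
$\Lambda_\eps(h^2P)=h\Lambda_\eps(P)$ for $h\in R'$.

\begin{definition}\label{defT}
The decimations of a chain $(A,B)$ and of a series $s$ are
$$T_\eps(A,B)=\big(\Lambda_\eps(\ell A),\Lambda_\eps(fB)\big),\qquad
T_\eps s=\Lambda_\eps(f\ell s).$$
\end{definition}

For $c=(A,B)$ we have
\begin{equation}\label{eqcomm}
\partial T_\eps c=\Lambda_\eps(f^2\ell A+\ell^2fB)=T_\eps\partial c ,
\end{equation}
so $T_\eps$ maps cycles to cycles. As $f$ and $\ell$ are supported in $E$,
\begin{equation}\label{eqsupp}
k\in\Supp(T_\eps c)\ \Longrightarrow\ 2k+\eps\in\Supp(c)+E .
\end{equation}
That the cubic code reproduces itself when the lattice spacing is doubled,
together with a second self-reproducing model, was found by
Haah~\cite{H14}. What we need is exact control of charges and of supports
under such a doubling. We begin with the charges.

\begin{lemma}\label{lemsurvive}
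Let $s\in R'$ with $\chi(s)\neq0$. Then $\chi(T_\eps s)=0$ for at most one
$\eps\in\{0,1\}^3$.
\end{lemma}
\begin{proof}
We claim that for all $s\in R'$ and all $\eps\in\Z^3$
\begin{equation}\label{eqder}
\chi(T_\eps s)^2=\frac{d}{dt}\,\chi(x^{\one-\eps}s).
\end{equation}
Both sides are $\F_4$-linear in $s$, so we may take $s=x^m$. Neither side
changes when $(x^m,\eps)$ is replaced by $(1,\eps-m)$, so we may take
$s=1$. Adding $2k$ to $\eps$ multiplies both sides by $\chi(x^{-k})^2$, so
we may take $\eps\in\{0,1\}^3$. Now
$$f\ell=\sum_{i=1}^3\alpha_ix_i^2+\sum_{i=1}^3\alpha_ix_i
+\sum_{1\leq i<j\leq3}(\alpha_i+\alpha_j)x_ix_j .$$
With $\{i,j,k\}=\{1,2,3\}$ this gives
$$\begin{array}{c|cccc}
\eps&0&e_i&e_i+e_j&\one\\ \hline
T_\eps 1&\bar\ell&\sqrt{\alpha_i}&\sqrt{\alpha_i+\alpha_j}&0\\
\chi(T_\eps1)^2&t^2&\alpha_i&\alpha_i+\alpha_j&0\\
\chi(x^{\one-\eps})&1+t^3&(1+\alpha_jt)(1+\alpha_kt)&1+\alpha_kt&1
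\end{array}$$
and~(\ref{eqder}) follows from $\alpha_1+\alpha_2+\alpha_3=0$.

Suppose that $\chi(T_\eps s)=\chi(T_{\eps'}s)=0$ for different
$\eps,\eps'\in\{0,1\}^3$. By~(\ref{eqder}) the non-zero functions
$\chi(x^{\one-\eps}s)$ and $\chi(x^{\one-\eps'}s)$ have derivative zero,
and hence so has their quotient $\chi(x^{\eps'-\eps})$. But the logarithmic
derivative of this quotient is
$\sum_{i:\,\eps_i\neq\eps_i'}\alpha_i/(1+\alpha_it)$. The sum is not empty
and its terms have different poles, so it is not zero.
\end{proof}

Turning to supports, we divide $\{0,1\}^3$ into the four \emph{antipodal
pairs} $\{\eps,\one-\eps\}$.

\begin{lemma}\label{lemcount}
Let $c$ be a cycle with support $S$, and let $G\subseteq\{0,1\}^3$ be the
complement of an antipodal pair. Let $Y$ be a finite subset of $S+E$ whose
reduction modulo $2$ is contained in $G$. Then
$$\#Y\leq2\,\#\{m\in S\mid(m+E)\cap Y\neq\emptyset\}.$$
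\end{lemma}
\begin{proof}
For $z\in S+E$ let $\nu(z)\geq1$ be the number of $m\in S$ with
$z\in m+E$. Then
\begin{equation}\label{eqdouble}
\#Y=\sum_{m\in S}\ \sum_{z\in(m+E)\cap Y}\frac1{\nu(z)} .
\end{equation}
Write $c=(A,B)$. The condition $\partial c=0$ says that
$$\sum_{i=0}^3(A_{z-e_i}+\alpha_iB_{z-e_i})=0\qquad\mbox{for all }z\in\Z^3.$$
Fix $m\in S$. The $\alpha_i$ are distinct, so $A_m+\alpha_iB_m\neq0$ for at
least three of the four indices $i$. For such an $i$ the equation at
$z=m+e_i$ must have a second non-zero term, and therefore
$\nu(m+e_i)\geq2$. Thus at most one point of $m+E$ has $\nu=1$.

The set $E$ contains exactly one element of each antipodal pair. The pairs
are the cosets of $\{0,\one\}$ in $(\Z/2\Z)^3$, so the same is true of $m+E$
modulo $2$. Hence at most three points of $m+E$ lie in $Y$. It follows that
each inner sum in~(\ref{eqdouble}) is at most $1+\frac12+\frac12=2$.
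\end{proof}

\begin{example}
The cycle $(\ell,f)$ has support $S=E$. The set $S+E$ consists of the four
points $2e_i$ and the six points $e_i+e_j$ with $0\leq i<j\leq3$. If we
omit the antipodal pair $\{e_1,e_2+e_3\}$, then eight points remain. So the
constant $2$ in Lemma~\ref{lemcount} cannot be lowered.
\end{example}

\section{Cycles with non-zero flux}\label{secflux}
Decimation halves the period of a periodic cycle only when that period is
even. To cover all $L$ we therefore prove a local statement, about the
charge which a cycle carries through a square.

For $U\subseteq\RR^3$ let $[U]$ be the operator, on series and on chains,
which deletes all terms with exponent outside $U$. By a \emph{square} we
mean a closed axis-parallel square $Q$ in a plane
$\{\xi\in\RR^3\mid\xi_i=\rho\}$. Its corners need not be lattice points.
The \emph{rim} of $Q$ is the union of its four sides. To $Q$ we attach the
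half-space and the prism
$$H=\{\xi\in\RR^3\mid\xi_i\geq\rho\},\qquad U=Q+\RR e_i .$$
A closed axis-parallel cube is said to \emph{cross} $Q$ if it meets each of
$H$, $\RR^3\setminus H$ and $U$. Only finitely many lattice translates of a
given cube cross $Q$. The section of a crossing cube by the plane of $Q$ is
connected and meets $Q$. If it misses the rim, it lies in the relative
interior of $Q$. Hence:
\begin{equation}\label{eqcross}
\begin{array}{l}
\mbox{a cube which crosses $Q$ and misses the rim is contained in $U$,}\\
\mbox{and its side is shorter than that of $Q$.}
\end{array}
\end{equation}
For a chain $c$ put $c_m=[\{m\}]c$. If $c$ is a cycle, then
\begin{equation}\label{eqfinite}
[U]\partial[H]c=\sum_{m\in\Supp(c)}[U]\big(\partial[H]+[H]\partial\big)c_m ,
\end{equation}
and the term of $m$ vanishes unless $m+[0,1]^3$ crosses $Q$. So
$[U]\partial[H]c$ belongs to $R'$.

\begin{definition}
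The flux of a cycle $c$ through $Q$ is $F(c,Q)=\chi([U]\partial[H]c)$. For
$j\geq0$ we let $N_j(c,Q)$ be the number of $m\in\Supp(c)$ for which
$m+[0,2^{j+2}-1]^3$ meets the rim of $Q$.
\end{definition}

The aim of the section is the following inequality.

\begin{theorem}\label{thmflux}
Let $c$ be a cycle, let $p\geq0$ be an integer, and let $Q$ be a square of
side at most $3\cdot2^p$. If $F(c,Q)\neq0$, then
$$\sum_{j=0}^p3^{-j}N_j(c,Q)\geq1 .$$
\end{theorem}

For the proof we must know how the flux behaves under decimation. Put
$Q_\eps=(Q-\eps)/2$.

\begin{lemma}\label{lemflux}
If $c$ is a cycle with $N_0(c,Q)=0$, then for all $\eps\in\{0,1\}^3$
$$F(T_\eps c,Q_\eps)=\chi\big(T_\eps[U]\partial[H]c\big).$$
\end{lemma}
\begin{proof}
Write $T=T_\eps$. The half-space and the prism of $Q_\eps$ are
$H'=(H-\eps)/2$ and $U'=(U-\eps)/2$. Consider the additive map from chains
to series
$$\Delta=[U']\partial[H']T+T[U]\partial[H]+\big(T[U]+[U']T\big)[H]\partial .$$
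Since $\partial c=0$, the lemma is the statement that $\chi(\Delta c)=0$.
Each coefficient of $\Delta c$ depends on finitely many coefficients of
$c$, so $\Delta c=\sum_m\Delta c_m$.

Fix $m\in\Supp(c)$ and let $K=m+[0,3]^3$. In the computation of
$\Delta c_m$, every exponent to which $[H]$ or $[U]$ is applied lies in
$m+E\subseteq K$. Every exponent $k$ to which $[H']$ or $[U']$ is applied
satisfies $2k+\eps\in m+E+E+E\subseteq K$. We distinguish three cases.

\smallskip\noindent
\underline{Case 1:} $K$ is disjoint from $H$ or from $U$. Then every term
of $\Delta c_m$ is zero.

\smallskip\noindent
\underline{Case 2:} $K\subseteq H$. Then $[H]$ and $[H']$ act as the
identity, and by~(\ref{eqcomm})
$$\Delta c_m=\big([U']\partial T+T[U]\partial+T[U]\partial
+[U']T\partial\big)c_m=0 .$$

\noindent
\underline{Case 3:} $K$ crosses $Q$. As $N_0(c,Q)=0$, we get $K\subseteq U$
from~(\ref{eqcross}). Then $[U]$ and $[U']$ act as the identity, and
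by~(\ref{eqcomm})
$$\Delta c_m=\partial\big([H']T+T[H]\big)c_m .$$
This is the boundary of a chain of finite support, so its charge is zero.

\smallskip\noindent
Case 3 occurs for only finitely many $m$, and thus $\chi(\Delta c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmflux}]
We use induction on $p$. Let $p=0$. By~(\ref{eqfinite}) there is an
$m\in\Supp(c)$ such that $m+[0,1]^3$, and hence $m+[0,3]^3$, crosses $Q$.
The side of $Q$ is at most $3$, so by~(\ref{eqcross}) the latter cube meets
the rim. That is, $N_0(c,Q)\geq1$.

Let $p\geq1$. We may assume that $N_0(c,Q)=0$. By Lemma~\ref{lemflux} and
Lemma~\ref{lemsurvive}, $F(T_\eps c,Q_\eps)$ vanishes for at most one
$\eps\in\{0,1\}^3$. Choose an antipodal pair containing this $\eps$, or any
antipodal pair if there is none, and let $G$ be its complement. The
induction hypothesis applies to $T_\eps c$ and $Q_\eps$ for each of the six
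elements $\eps\in G$. Therefore
\begin{equation}\label{eqsix}
6\leq\sum_{j=0}^{p-1}3^{-j}\sum_{\eps\in G}N_j(T_\eps c,Q_\eps).
\end{equation}
Let $Y_j$ be the set of points $2k+\eps$ where $\eps\in G$ and $k$ is
counted by $N_j(T_\eps c,Q_\eps)$. The inner sum in~(\ref{eqsix}) equals
$\#Y_j$, and $Y_j\subseteq\Supp(c)+E$ by~(\ref{eqsupp}). For $z\in Y_j$ the
cube $z+[0,2^{j+3}-2]^3$ meets the rim of $Q$. If $z\in m+E$, this cube is
contained in $m+[0,2^{j+3}-1]^3$. Lemma~\ref{lemcount} now gives
$\#Y_j\leq2N_{j+1}(c,Q)$. Inserting this in~(\ref{eqsix}) and dividing by
$6$ we obtain
$$1\leq\sum_{j=0}^{p-1}3^{-(j+1)}N_{j+1}(c,Q),$$
as required.
\end{proof}

\section{The lower bound on the minimum distance}\label{seclower}
We shall cut the torus open along a cube whose edges stay away from a given
word of low weight. The cube is found by averaging over its position, as in
the deformation theorem of Federer and Fleming~\cite{FF}.

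Fix $L\geq2$ and let $p\geq0$ be the least integer with $L\leq3\cdot2^p$.
Then $2^p\leq2L/3$. For $v\in\Z^3$ let $\Omega_v=v+[0,L)^3$. By the faces
and edges of $\Omega_v$ we mean those of its closure.

\begin{definition}\label{defphi}
For $m\in\Z^3$ let $\varphi(m)$ be the sum of $3^{-j}$ over those
$j\in\{0,\ldots,p\}$ for which $m+[0,2^{j+2}]^3$ meets an edge of
$\Omega_0$. Given a pair $(a,b)$ of series with coefficients in $\F_2$, put
$$\Phi(v)=\sum_{m\in\Supp(a,b)}\varphi(m-v),\qquad
s^{(v)}=f\,[\Omega_v]a+g\,[\Omega_v]b\in R .$$
\end{definition}

\begin{lemma}\label{lemphi}
The function $\varphi$ vanishes outside $[-3L,3L]^3$, and
$\sum_m\varphi(m)\leq5200\,L^{3-\gamma}$.
\end{lemma}
\begin{proof}
The first claim holds because $2^{p+2}\leq3L$. For $j\leq p$ we have
$2^{j+2}+1\leq5\cdot2^j\leq10L/3$. So the number of $m$ for which
$m+[0,2^{j+2}]^3$ meets one of the twelve edges is at most
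$$12\,(2^{j+2}+1)^2(L+2^{j+2}+1)\leq1300\cdot4^jL .$$
Finally, $\sum_{j=0}^p(4/3)^j\leq4(4/3)^p=4(2^p)^{2-\gamma}\leq4L^{2-\gamma}$.
\end{proof}

\begin{proposition}\label{propcube}
Let $a,b$ be series with coefficients in $\F_2$ such that $af+bg=0$. If
$\Phi(v)<1/4$, then the following hold.
\begin{itemize}
\item[(i)] For $m\in\Supp(a,b)$ the cube $m+[0,4]^3$ meets no edge of
$\Omega_v$.
\item[(ii)] The support of $s^{(v)}$ lies in the union of the relative
interiors of the six faces of $\Omega_v$.
\item[(iii)] For each face $Q$ we have $[Q]s^{(v)}\in\langle f,g\rangle$.
\end{itemize}
\end{proposition}
\begin{proof}
A point violating (i) would contribute at least $1$ to $\Phi(v)$.

The coefficient of $x^z$ in $af+bg$ involves only the coefficients of $a$
and $b$ on the set $D_z=z-\{0,1\}^3$. If $z$ is outside the closure of
$\Omega_v$, then $D_z$ misses $\Omega_v$. If $z$ is in the interior of
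$\Omega_v$, then $D_z\subseteq\Omega_v$. If $z$ is on an edge, then $D_z$
misses $\Supp(a,b)$ by (i). In all three cases $s^{(v)}_z=0$, which proves
(ii).

Let $Q$ be a face, with half-space $H$ and prism $U$. We first show that
\begin{equation}\label{eqface}
[Q]s^{(v)}=[U]\big(f\,[H]a+g\,[H]b\big).
\end{equation}
If $z$ is not in the plane of $Q$, then $D_z$ is contained in $H$ or
disjoint from it. Hence both sides of~(\ref{eqface}) are supported in $Q$.
By (i) both vanish on the rim. If $z$ is in the relative interior of $Q$,
then $D_z\cap\Omega_v$ equals $D_z\cap H$ or $D_z\setminus H$. These two
sets contribute equally to the coefficient of $x^z$, because $af+bg=0$.
This proves~(\ref{eqface}).

Define $\iota(a,b)=(a+fb,\bar\ell b)$. By~(\ref{eqg}) we have
$\partial\iota(a',b')=a'f+b'g$ for every pair $(a',b')$. In particular
$c=\iota(a,b)$ is a cycle, and~(\ref{eqface}) gives
$$[U]\partial[H]c+[Q]s^{(v)}
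=\sum_{m\in\Supp(a,b)}[U]\partial\big([H]\iota+\iota[H]\big)[\{m\}](a,b).$$
All exponents occurring in the computation of the term of $m$ lie in
$m+[0,2]^3$, and the term vanishes unless this cube crosses $Q$. In that
case the cube is contained in $U$, by (i) and~(\ref{eqcross}), so the term
is the boundary of a chain of finite support. Hence
$F(c,Q)=\chi([Q]s^{(v)})$.

We have $\Supp(c)\subseteq\Supp(a,b)+E$, and for $e\in E$ the cube
$m+e+[0,2^{j+2}-1]^3$ is contained in $m+[0,2^{j+2}]^3$. Therefore
$$\sum_{j=0}^p3^{-j}N_j(c,Q)\leq4\Phi(v)<1 .$$
Theorem~\ref{thmflux} yields $F(c,Q)=0$, and (iii) follows from
Lemma~\ref{lemcharge}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}(a)]
Consider a word of $C_L$ of weight $w<L^\gamma/20800$. We show that it
belongs to $C_L^0$. Lift it to an $L$-periodic pair of series $(a,b)$. Then
$af+bg=0$, and $\Supp(a,b)$ consists of at most $w$ cosets of $L\Z^3$. By
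Lemma~\ref{lemphi},
$$\sum_{v\in\{0,\ldots,L-1\}^3}\Phi(v)\leq w\sum_m\varphi(m)<L^3/4 .$$
So Proposition~\ref{propcube} applies for some $v$.

The pair $[\Omega_v](a,b)\in R^2$ represents the given word, and hence
$s^{(v)}$ maps to zero in $R_L$. A lattice point in the relative interior
of a face is congruent modulo $L$ to exactly one other point of the closed
cube, namely the corresponding point of the opposite face. By parts (ii)
and (iii) of the proposition we can therefore write
$$s^{(v)}=\sum_{i=1}^3(1+x_i^L)(a^{(i)}f+b^{(i)}g)
\qquad\mbox{with }a^{(i)},b^{(i)}\in R .$$
The pair $[\Omega_v](a,b)+\sum_i(1+x_i^L)(a^{(i)},b^{(i)})$ also represents
the given word, and its syndrome is zero in $R$. By
Lemma~\ref{lemcharge}(ii) it has the form $(hg,hf)$.
\end{proof}

\section{Sizes for which the bound is sharp}\label{secupper}
Building fractal operators from powers of a polynomial is a standard
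device~\cite{BH,H13,Y2}. For $L=2^p$ the power $f^{L-1}$ gives the logical
operator of weight $L^2$ used in~\cite{BH}. We take powers of trinomials
over $\F_4$ instead, as in Example~\ref{exsier}. The two propositions of
this section, together with part (a), prove Theorem~\ref{thmmain}(b).

\begin{proposition}\label{propexplicit}
\begin{itemize}
\item[(i)] If $L=r2^p$ with $r$ odd and $p\geq1$, then $d(L)\leq5r^23^p$.
\item[(ii)] If $L=4^p-1$ with $p\geq2$, then $d(L)\leq5(L+1)^\gamma$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that $\beta\in\F_4\otimes R_L$ satisfies $\ell\beta=0$, and put
$b=\beta+\bar\beta\in R_L$. Then $\ell\bar\ell b=0$, so $(fb,b)\in C_L$
by~(\ref{eqg}). The weight of this word is at most five times the number of
terms of $b$. It is a logical operator if $b\notin fR_L$.

(i) Let $q=2^p$ and
$$\beta=\ell^{q-1}\Pi,\qquad
\Pi=\sum_{0\leq i,j<r}(x_1/x_3)^{qi}(x_2/x_3)^{qj}.$$
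In $R_L$ we have $x_1^q\Pi=x_2^q\Pi=x_3^q\Pi$. Thus
$\ell\beta=(\alpha_1+\alpha_2+\alpha_3)^qx_3^q\Pi=0$, and $b$ has at most
$r^23^p$ terms. With $u_i=1+x_i$, consider the image of $b$ in
$$\F_4\otimes R_q/\langle f\rangle=\F_4[u_1,u_2]/\langle u_1^q,u_2^q\rangle .$$
Here $\Pi$ becomes $r^2=1$ and $\ell$ becomes $\omega u_1+u_2$. So $b$
becomes $(\omega u_1+u_2)^{q-1}+(\omega^2u_1+u_2)^{q-1}$, in which
$u_1u_2^{q-2}$ has coefficient $1$. Hence $b\notin fR_L$.

(ii) Let $q=4^p$ and $\beta=\ell^{q-1}+1$. As $x_i^q=x_i$ in $R_L$ and
$\alpha_i^q=\alpha_i$, we have $\ell\beta=0$. The element
$b=\ell^{q-1}+\bar\ell^{q-1}$ has at most $q^\gamma$ terms. Choose
$\theta\in\F_q\setminus\F_4$. Then $x_i\mapsto1+\alpha_i\theta$ defines a
homomorphism $\F_4\otimes R_L\to\F_q$. It sends $f$ to $0$ and $b$ to
$\theta^{q-1}=1$. Hence $b\notin fR_L$.
\end{proof}

\begin{remark}
For $L=2^p$ the cubic code encodes $4L-2$ qubits~\cite{H13}. Its parameters
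are therefore $[[2L^3,\,4L-2,\,d]]$ with $3^p/20800\leq d\leq5\cdot3^p$. We
have not tried to optimise the constants.
\end{remark}

\begin{proposition}
Fix integers $r\geq1$ and $r'$. For $L=r2^p+2r'$ and $p\to\infty$ we have
$d(L)=O(L^\gamma)$.
\end{proposition}
\begin{proof}
After shifting $p$ we may assume that $r$ is odd. Let $q=2^{p-1}$. In the
Laurent polynomial ring $P=R'[y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}]$ put
$$\ell_1=\sum_{i=1}^3\alpha_i^qy_i,\qquad
\ell_2=1+y_1+y_2+y_3+\ell_1,\qquad \eta_i=1+y_i^rx_i^{r'} .$$
By means of $x_i\mapsto1+\alpha_it$ and $y_i\mapsto1+\alpha_i^qt'$, the
ring $P/\langle f,\ell,\ell_1,\ell_2\rangle$ is identified with
$\F_4[t,t']$ with these six elements inverted. The $\eta_i$ vanish at the
origin $t=t'=0$, and since $r$ is odd, $\eta_1$ has a non-zero linear part
there. So the local ring at the origin, taken modulo $\eta_1$, is a
discrete valuation ring. In it one of $\eta_2,\eta_3$ is a multiple of the
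other. Clearing denominators we obtain in $P$ an identity
\begin{equation}\label{eqrel}
W_1\eta_1+W_2\eta_2+W_3\eta_3=V_1f+V_2\ell+V_3\ell_1+V_4\ell_2 ,
\end{equation}
where some $W_i$ is non-zero at $x=y=\one$. The data depend only on $r$,
$r'$ and the parity of $p$. Hence the $W_i$ and $V_j$ can be taken to have
a bounded number of terms.

Substitute $y_i=x_i^q$, keeping the names $W_i$ and $V_j$, and
square~(\ref{eqrel}). This gives in $R'$
$$\sum_{i=1}^3W_i^2(1+x_i^L)
=V_1^2f^2+V_2^2\ell^2+V_3^2\ell^{2q}+V_4^2(f+\ell)^{2q}.$$
Both $\ell$ and $f+\ell$ are trinomials, so their $(2q-1)$th powers have at
most $3^p$ terms. The right side is thus $Af+B\ell$ for some $A,B\in R'$
with $O(3^p)$ terms. By~(\ref{eqg}),
$\bar\ell(Af+B\ell)=(\bar\ell A+fB)f+Bg$. Adding the conjugate identity we
find $(a,b)\in R^2$ of weight $O(3^p)=O(L^\gamma)$ with
$$af+bg=\sum_{i=1}^3\sigma_i(1+x_i^L),\qquad
\sigma_i=\bar\ell\,W_i^2+\ell\,\overline{W}_i^{\,2}.$$
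So $(a,b)$ represents a word of $C_L$. Note that
$\chi(\sigma_i)=t\,\chi(W_i)^2$ has a simple zero at $t=0$ for some $i$.

Suppose that the word lies in $C_L^0$. Then
$(a,b)=(hg,hf)+\sum_i(1+x_i^L)(a^{(i)},b^{(i)})$ in $R^2$, and therefore
$$\sum_{i=1}^3(\sigma_i+a^{(i)}f+b^{(i)}g)(1+x_i^L)=0 .$$
The elements $1+x_i^L$ form a regular sequence, so all coefficients of a
relation between them lie in the ideal which they generate. Hence every
$\sigma_i$ lies in $\langle f,g,1+x_1^L,1+x_2^L,1+x_3^L\rangle$. As $L$ is
even, the charge of any element of this ideal vanishes to order at least
two at $t=0$. This is a contradiction.
\end{proof}

\section{A corresponding bound for isolated charges}\label{seciso}
Bravyi and Haah~\cite[Th.~3]{BH} also bounded the weight of an error whose
syndrome contains a charged cluster far away from the rest of the syndrome.
Their result holds for all topologically ordered stabiliser codes obeying
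the no-strings rule, with an exponent as in Theorem~\ref{thmBH}. For the
cubic code on $\Z^3$ we obtain the exponent $\gamma$, which is optimal by
Example~\ref{exsier}.

\begin{theorem}\label{thmiso}
Let $L\geq2$ be an integer and let $(a,b)\in R^2$ have syndrome $s'+s''$,
where $s',s''\in R$ and $\chi(s')\neq0$. If the supports of $s'$ and $s''$
are at distance at least $32L$, then $w_H(a,b)\geq L^\gamma/20800$.
\end{theorem}

We first extend Proposition~\ref{propcube} to pairs whose syndrome is far
from the cube.

\begin{lemma}\label{lemextend}
Let $(a,b)\in R^2$ and $v\in\Z^3$. Assume that $\Phi(v)<1/4$ and that every
point of $\Supp(af+bg)$ is at distance more than $15L$ from $v$. Then
(i)--(iii) of Proposition~\ref{propcube} hold.
\end{lemma}
\begin{proof}
We may take $v=0$. Each of the series
$$h_0=\sum_{j\geq0}(1+f)^j,\qquad
h_i=x_i^{-1}\sum_{j\geq0}(1+f/x_i)^j\quad(i=1,2,3)$$
has product $1$ with $f$. Let $z\in\Supp(af+bg)$. If $z_i<-3L$ for some
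$i$, then the support of $x^zh_i$ misses $[-3L,3L]^3$. Otherwise some
coordinate of $z$ exceeds $15L$, so $z_1+z_2+z_3>9L$, and the support of
$x^zh_0$ misses $[-3L,3L]^3$. Add one such series to $a$ for every $z$. We
get a series $a'$ with $a'f+bg=0$ which agrees with $a$ on $[-3L,3L]^3$. By
Lemma~\ref{lemphi}, replacing $a$ by $a'$ affects neither $\Phi(0)$ nor the
statements (i)--(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmiso}]
Assume that $w_H(a,b)<L^\gamma/20800$. By Lemma~\ref{lemphi} we have
$\sum_{v\in\Z^3}\Phi(v)<L^3/4$. So there is a coset $V$ of $L\Z^3$ such
that $\Phi(v)<1/4$ for all $v\in V$. The cubes $\Omega_v$, $v\in V$, tile
$\RR^3$. Call $\Omega_v$ \emph{near} if $v$ is at distance at most $16L$
from $\Supp(s')$. Let $\Omega$ be the union of the near cubes, and put
$$s=f\,[\Omega]a+g\,[\Omega]b\in\langle f,g\rangle .$$
Call a face \emph{exposed} if it separates a near cube from a cube which is
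not near.

Let $z$ be a lattice point on no exposed face. Either all the closed cubes
containing $z$ are near, or none is. In the first case $s_z=(af+bg)_z$ and
$z\notin\Supp(s'')$. In the second case $s_z=0$ and $z\notin\Supp(s')$. In
both cases $s_z=s'_z$.

Next let $Q$ be an exposed face of the near cube $\Omega_v$. Then $v$ is at
distance more than $15L$ from $\Supp(s')$ and at least $16L$ from
$\Supp(s'')$. Hence $s'$ vanishes on $Q$, and Lemma~\ref{lemextend}
applies. By (i) both $s$ and $s^{(v)}$ vanish on the rim of $Q$. On the
relative interior of $Q$ they agree, since $\Omega_v$ is the only near cube
whose closure meets it. By (iii) we get $[Q]s\in\langle f,g\rangle$.

Altogether $s=s'+\sum_Q[Q]s$, where $Q$ runs through the exposed faces.
This implies $s'\in\langle f,g\rangle$, contradicting $\chi(s')\neq0$.
\end{proof}

\section{Conclusion}\label{secconc}
We have shown that every logical operator of the cubic code has weight
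$\Omega(L^{\log_23})$, and that this order is attained for the powers of
two and for several other families of sizes. The same exponent governs the
cost of isolating a charge. We have not determined the order of $d(L)$ for
all sizes. For $L=2^p+1$, for instance, it is only known to lie between
$L^{\log_23}$ and $L^2$, and it remains open whether
$\log d(L)/\log L$ converges. A related question concerns a single isolated
defect, that is, the case of Theorem~\ref{thmiso} where $s'$ is a monomial.
The charges in Example~\ref{exsier} vanish at $t=0$, while the charge of a
monomial does not, so the optimal exponent might be larger in that case.

\begin{thebibliography}{99}
\bibitem{BH} S.~Bravyi and J.~Haah. Energy landscape of 3D spin
Hamiltonians with topological order. \emph{Phys. Rev. Lett.}, 107:150504,
2011. Numbering as in arXiv:1105.4159.
\bibitem{BT} S.~Bravyi and B.~Terhal. A no-go theorem for a two-dimensional
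self-correcting quantum memory based on stabilizer codes. \emph{New J.
Phys.}, 11:043029, 2009.
\bibitem{BE} N.~P. Breuckmann and J.~N. Eberhardt. Quantum low-density
parity-check codes. \emph{PRX Quantum}, 2:040101, 2021. arXiv:2103.06309.
\bibitem{C} G.~Christol. Ensembles presque p\'eriodiques
$k$-reconnaissables. \emph{Theoret. Comput. Sci.}, 9:141--145, 1979.
\bibitem{FF} H.~Federer and W.~H. Fleming. Normal and integral currents.
\emph{Ann. of Math.}, 72:458--520, 1960.
\bibitem{H11} J.~Haah. Local stabilizer codes in three dimensions without
string logical operators. \emph{Phys. Rev. A}, 83:042330, 2011.
\bibitem{H13} J.~Haah. Commuting Pauli Hamiltonians as maps between free
modules. \emph{Comm. Math. Phys.}, 324:351--399, 2013.
\bibitem{Hthesis} J.~Haah. \emph{Lattice quantum codes and exotic
topological phases of matter}. PhD thesis, California Institute of
Technology, 2013. arXiv:1305.6973.
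\bibitem{H14} J.~Haah. Bifurcation in entanglement renormalization group
flow of a gapped spin model. \emph{Phys. Rev. B}, 89:075119, 2014.
\bibitem{HHO} M.~B. Hastings, J.~Haah and R.~O'Donnell. Fiber bundle codes:
breaking the $N^{1/2}\,\mathrm{polylog}(N)$ barrier for quantum LDPC codes.
In \emph{Proc. 53rd ACM STOC}, 2021.
\bibitem{PK} P.~Panteleev and G.~Kalachev. Asymptotically good quantum and
locally testable classical LDPC codes. In \emph{Proc. 54th ACM STOC}, 2022.
\bibitem{WB} D.~J. Williamson and N.~Baspin. Layer codes. \emph{Nature
Commun.}, 15:9528, 2024.
\bibitem{Y1} B.~Yoshida. Information storage capacity of discrete spin
systems. \emph{Ann. Physics}, 338:134--166, 2013.
\bibitem{Y2} B.~Yoshida. Exotic topological order in fractal spin liquids.
\emph{Phys. Rev. B}, 88:125122, 2013.
\end{thebibliography}

\end{document}
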